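\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hyperbolic spin model: blow-up]{Finite time blow-up for the hyperbolic Heisenberg spin model in a smooth magnetic field.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that hyperbolic Schr\"odinger maps from $\R^{2+1}$ into $\mathbb S^2$ or $\mathbb H^2$ can blow up in finite time. The solution starts from a constant state and is driven by a compactly supported magnetic field which is $C^\infty$ across the singular time. Its Dirichlet energy tends to infinity near each point of an arbitrary prescribed compact set, while the spin stays H\"older close to a constant. The mechanism is an infinite cascade of four-wave instabilities.
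\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the formation of singularities for the hyperbolic Heisenberg model, or hyperbolic Schr\"odinger map equation,
\begin{equation}\label{HSM}
u_t=u\wedge_\pm(\square_{xy}u+H),\qquad \square_{xy}=\p_{xx}-\p_{yy}.
\end{equation}
The spin $u$ takes values in $\mathbb S^2$ or in $\mathbb H^2=\{u_0^2-u_1^2-u_2^2=1,\ u_0>0\}$. We write $u\wedge_\pm v=\mathrm{diag}(\pm1,1,1)(u\wedge v)$ and $O=(1,0,0)$, and $H(t,x,y)\in\R^3$ is an applied magnetic field.

For $H=0$, equation \eqref{HSM} is the zero coupling member of the Ishimori systems with hyperbolic dispersion \cite{Ish}. It is likewise the case $\lambda=0$ of the Hamiltonian spin-field system
\begin{equation}\label{SF}
u_t=u\wedge_\pm\square_{xy}u+\lambda(u_y\phi_x-u_x\phi_y),\qquad \square_{xy}\phi=-2\,u\cdot(u_x\wedge u_y),
\end{equation}
see \cite{Martina}. For $\lambda=1$, Lu, Nahmod and Zeng \cite{LNZ} constructed equivariant and self-similar standing waves of \eqref{SF}, as part of a program on the dynamics of nonelliptic Schr\"odinger equations begun in \cite{KNZ}. These waves have infinite energy, and they are singular on $\{|x|=|y|\}$ at all times.

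A basic question for such equations is whether a smooth localized solution can become singular; see the survey \cite{SW}. For the hyperbolic-elliptic Ishimori system, local well-posedness goes back to \cite{Soy,KN}. Global regularity for data small in $\dot H^1$ was proved in \cite{BIK} for the integrable coupling, and by Zhang and Zhou \cite{ZZ} for all couplings, including \eqref{HSM} with $H=0$. Small solutions of systems like \eqref{SF} were studied in \cite{HS}. For large solutions the Hamiltonian $\int|u_x|^2-|u_y|^2$ gives no control. It also has no ground state, so the known mechanisms of blow-up do not apply. These are the concentration of a harmonic map for elliptic Schr\"odinger maps into $\mathbb S^2$ \cite{MRR,Per}, and of a lump for the focusing Davey--Stewartson II equation \cite{Oz}.

We show that \eqref{HSM} does form singularities, of a different kind.

\begin{mthm}
Let the target be $\mathbb S^2$ or $\mathbb H^2$. Let $E\subset\R^2$ be a nonempty compact set, $0<\gamma<\frac12$ and $\varepsilon>0$. There exist $H\in C_c^\infty(\R^{1+2},\R^3)$ and a smooth solution $u$ of \eqref{HSM} on $(-\infty,0)\times\R^2$, equal to $O$ for $t\le-1$ and outside a fixed disc, such that:
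\begin{enumerate}
\item for every open set $U$ which meets $E$,
\[
\lim_{t\to0^-}\int_U|\nabla u(t)|^2\,dxdy=\infty,
\]
while $u$ extends smoothly to $t=0$ outside $E$;
\item $\|u(t)-O\|_{C^\gamma}\le\varepsilon$ for all $t<0$;
\item $|t|^{-\frac12+\varepsilon}\le\|\nabla u(t)\|_{L^\infty}\le|t|^{-\frac12-\varepsilon}$ for all $t<0$ close to $0$.
\end{enumerate}
\end{mthm}

To our knowledge this is the first singularity for \eqref{HSM} on the plane which arises from smooth localized data and coefficients. Some comments are in order. Firstly, the field and all its derivatives stay bounded through $t=0$. If $\square_{xy}$ is replaced by $\Delta$, then $\frac{d}{dt}\|\nabla u\|_{L^2}\le\|\nabla H\|_{L^2}$ for maps into $\mathbb S^2$, and (1) is impossible. Secondly, by (2) there is no bubble, and neither the topology nor the sign of the curvature plays a role. Thirdly, $E$ may be a point, a Cantor set or a whole disc.

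We also state what is not proved. Our field is not zero, and blow-up of localized solutions on $\R^2$ with $H=0$ remains open. The construction does not cover \eqref{SF} with $\lambda\ne0$ either. Without a field we obtain only the elementary Proposition \ref{P:shock}. It gives blow-up for \eqref{HSM} on the torus from arbitrarily small data, and shocks for smooth non-decaying solutions of \eqref{SF}.

Our strategy is as follows. Two weak waves of amplitude $\ep$, with nearly null frequencies of size $N$, amplify other pairs of waves at a rate of order $N^2\ep^2$. The amplified frequencies lie on a hyperbola, where in the elliptic case they would lie on a circle. They can therefore be much larger than $N$, and the new waves can reach a much larger gradient while their amplitude is still much smaller than $\ep$. They then amplify a further generation on a shorter time interval. The field creates the first few generations. After that it only supplies seeds and removes errors, both smaller than every power of $1/N$.

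Several ideas come from earlier work. Generations of resonant rectangles were used for the cubic Schr\"odinger equation in \cite{CKSTT}. Blow-up through the successive amplification of tiny seeds appears in \cite{Tao}. Building a singularity layer by layer, with a force that stays smooth, is the method of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} for fluids. We also use multiphase geometric optics (see e.g. \cite{CDS}) and moving frames \cite{CSU}. Two difficulties are particular to our problem. The new waves shift each other's phases much faster than they grow, which we handle by a choice of frequencies for which these shifts cancel in every resonance. Moreover, all the older generations remain present. We move them into the frame and measure them in norms whose weights depend on their age.

The paper is organized as follows. Section \ref{S:frame} introduces coordinates and frames. Section \ref{S:waves} describes the frequencies and the function spaces. Section \ref{S:step} adds one generation of waves, and Section \ref{S:end} proves the Main Theorem.

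\section{Characteristic coordinates and moving frames.}\label{S:frame}

From now on $x=(x_1,x_2)$ denotes the characteristic coordinates $x+y$ and $x-y$. After rescaling $t$ and $H$ by a factor $4$, equation \eqref{HSM} reads
\[
u_t=\mathcal JD_2\p_1u+u\wedge_\pm H,
\]
where $\mathcal J=u\wedge_\pm$ and $D$ is the covariant derivative. Let $K=\pm1$ be the curvature of the target. We first record what happens when solutions need not decay along a characteristic. This is not used later.

\begin{prop}\label{P:shock}
On $(\R/2\pi\mathbb Z)^2$, equation \eqref{HSM} with $H=0$ has solutions with data arbitrarily close to $O$ in $C^\infty$ whose energy $\int|\nabla u|^2$ tends to infinity in finite time. For $\lambda\ge0$, system \eqref{SF} has smooth solutions on $[0,T)\times\R^2$ whose gradient becomes unbounded on a bounded set.
\end{prop}

\begin{proof}
Write the metric as $ds^2+S(s)^2d\beta^2$, with $S=\sin$ or $\sinh$. Look for $\beta=kx_1$ and $\phi=mx_1$, with $s,k,m$ functions of $(t,x_2)$. With $v=kS'+\frac\lambda2m$, system \eqref{SF} becomes
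\[
s_t+v\p_2s+S\p_2k=0,\qquad k_t+v\p_2k+\tfrac\lambda2k^2S\p_2s=0,\qquad \p_2m=-kS\p_2s.
\]
Take $k=e^{\mu s}$ with $\mu=\sqrt{\lambda/2}$, and $m=m(s)$ with $m'=-kS$. The system reduces to $s_t+c(s)\p_2s=0$, where $c'=k(2\mu S'-KS)\ne0$ for small $s>0$. For small, positive, nonconstant periodic data $s_0$, the integral over a period
\[
\int(\p_2s)^2dx_2=\int\frac{(s_0')^2}{1+t(c\circ s_0)'}\,dx_2
\]
diverges when the denominator first vanishes. If $\lambda=0$ then $k=1$, and $u$ is periodic.
\end{proof}

\noindent{\bf Moving frames.} In the coordinate $z=(u_1+iu_2)/(1+u_0)$ the metric is $4(1+K|z|^2)^{-2}|dz|^2$ and $\mathcal J=i$. The group $G=SU(2)$ or $SU(1,1)$ acts isometrically by M\"obius maps. We write the elements of its Lie algebra as
\[
(A,\psi)=\begin{pmatrix}iA/2&\psi\\-K\bar\psi&-iA/2\end{pmatrix},\qquad A\in\R,\ \psi\in\mathbb C.
\]
Such an element acts as the vector field $\psi+iAz+K\bar\psi z^2$. These are exactly the fields $u\wedge_\pm H$, so we regard $H$ as Lie algebra valued.

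Let $u=g\cdot z$ with $g(t,x)\in G$. Put $\p_0=\p_t$ and
\[
(A_j,\psi_j)=g^{-1}\p_jg\quad(j=1,2),\qquad (A_0,\psi_0)=g^{-1}(\p_t-H)g,
\]
\[
\nabla_\mu z=\p_\mu z+\psi_\mu+iA_\mu z+K\bar\psi_\mu z^2 .
\]
Then $\p_ju=g_*\nabla_jz$, and \eqref{HSM} is equivalent to $\mathcal E_g(z)=0$, where
\begin{equation}\label{Eg}
\mathcal E_g(z)=\nabla_0z-i\Big(\p_2+iA_2+2K\bar\psi_2z-\frac{2K\bar z\,\nabla_2z}{1+K|z|^2}\Big)\nabla_1z .
\end{equation}
We define $\mathcal Q$ by
\[
\mathcal E_g=\mathcal L-\mathcal C-\mathcal Q,\qquad \mathcal L=\p_t-i\p_1\p_2,\qquad \mathcal C(z)=-2iK\bar z\,\p_1z\,\p_2z .
\]

We use two operations. The first is a change of frame. For small $p$, let $e(p)\in G$ be the element near the identity with $e(p)\cdot z=(z+p)/(1-K\bar pz)$. The frame $g\,e(p)$ has coefficients
\begin{equation}\label{change}
\psi_\mu^+=\frac{\nabla_\mu p}{1+K|p|^2},\qquad
A_\mu^+=\frac{(1-K|p|^2)A_\mu-2K\im\big(\bar p(\p_\mu p+2\psi_\mu)\big)}{1+K|p|^2}.
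\end{equation}
The second moves an error into the field. If $\mathcal E_g(z)=F$ and $|z|<1$, then $g\cdot z$ is an exact solution for the field
\begin{equation}\label{absorb}
H+g\,(0,X)\,g^{-1},\qquad X=\frac{F-K\bar Fz^2}{1-|z|^4}.
\end{equation}
Indeed, this replaces $\psi_0$ by $\psi_0-X$, and $X+K\bar Xz^2=F$.

\section{Resonant waves and profiles.}\label{S:waves}

\subsection{Parameters}
Fix $0<\delta\le10^{-2}$ with $2\gamma<1-\delta$, and let $J=\lceil100/\delta\rceil$ and $M=\lceil20J/\delta\rceil$. Next fix a transcendental number $B\in(1,2)$, sufficiently close to $1$ in terms of $\delta,\gamma,\varepsilon$. Let $N_0=1$ and
\[
\La_j=e^{B^j},\qquad N_j=\tfrac12(\La_j-\La_j^{-1})N_{j-1},\qquad \ep_j=N_j^{(\delta-1)/2},\qquad\Gamma_j=8N_j^2\ep_j^2 .
\]
Generation $j$ will have frequency of order $N_j$ and amplitude $\ep_j$, and will amplify the next generation at the rate $\Gamma_j$.

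The stage $n$ of the construction is always large in terms of these constants. Let $i_*$ be the least integer with $B^{-i_*}\le\delta$. We write $\La,N,\ep,\Gamma$ for the quantities with index $n$, and $N_+,\ep_+,\Gamma_+$ for those with index $n+1$. We also put
\[
j_0=n-i_*-M,\quad j_1=n-i_*+M,\quad \Xi=N_{j_0+1},\quad \ep_*=\ep_{n-J},\quad\eta=N_{n-J}^\delta,\quad L=8^n.
\]
The notation $X\lesssim Y$ means $X\le C^nY$ with $C$ independent of $n$. Such factors are smaller than any positive power of $\La$, and $L\lesssim1$. Since $\log N_j=B^{j+1}/(B-1)+O(j)$, we have
\begin{gather}
N_+\le\La^{1.01}N,\quad \ep_+^2\le\La^{-0.98}\ep^2,\quad NN_+\ep_+^2\le\La^{0.02}\Gamma,\label{P1}\\
\La\Gamma_{n-1}\le\Gamma,\quad\La\Gamma\le\Gamma_+\le\La^{1.02}\Gamma,\quad \La^{-J}N\le N_{n-J}\le\La^{-0.99J}N,\label{P2}\\
\La\le\Xi\le\La^{-10J}N^\delta,\quad\La^{10J}N^\delta\le N_{j_1}\le N^{2\delta},\quad\La^{100J}\le N^\delta.\label{P3}
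\end{gather}
In particular $\eta=N_{n-J}\ep_*^2\le\La^{-99}N^\delta$ and $\ep_*\le\La^{J/2}\ep$. Note also that $N_+\le\La^C$.

\subsection{The frequencies}
Let $\mathcal Z$ be the free abelian group on symbols $a_j,b_j$, $j\ge1$, and let $|\nu|$ be the $\ell^1$ norm. The \emph{level} of $\nu\in\mathcal Z$ is the largest index occurring in it, and $0$ has level $0$. Define homomorphisms $k:\mathcal Z\to\R^2$ and $\omega:\mathcal Z\to\R$ by
\begin{gather*}
k(a_j)=N_{j-1}(1+\La_j,\,1-\La_j^{-1}),\qquad k(b_j)=N_{j-1}(-1-\La_j^{-1},\,\La_j-1),\\
\omega(a_j)=-\omega(b_j)=2N_{j-1}N_j .
\end{gather*}
Set $e_\nu=e^{i(k(\nu)\cdot x-\omega(\nu)t)}$ and $D(\nu)=k_1(\nu)k_2(\nu)-\omega(\nu)$, so that
\begin{equation}\label{Lmode}
\mathcal L(fe_\nu)=\big(\p_tf+iD(\nu)f+k_2(\nu)\p_1f+k_1(\nu)\p_2f-i\p_1\p_2f\big)e_\nu .
\end{equation}
The element $s_j=a_j+b_j$ has $k(s_j)=2N_j(1,1)$ and $\omega(s_j)=0$. The \emph{waves of generation $j$} are
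\[
a_j,\qquad b_j,\qquad a_j'=s_{j-1}-a_j,\qquad b_j'=-s_{j-1}-b_j .
\]
All four satisfy $D=0$, and their sum is zero. The relations
\begin{equation}\label{quartet}
a_j+b_j=a_{j+1}+a_{j+1}',\qquad a_j'+b_j'=b_{j+1}+b_{j+1}'
\end{equation}
are called \emph{quartets}. The waves on the left are the \emph{pumps} and those on the right the \emph{outputs}. The two waves on one side have opposite values of $\omega$. Let $\cW_n$ be the set of waves of generations $n-J,\dots,n$, and let $\cW=\cW_n\cup\cW_{n+1}$.

\begin{lemma}\label{L:comb}
The only nontrivial relations $m_1+m_2=m_3+m_4$ in $\cW$ are the quartets. A signed sum of three elements of $\cW$ has level at least $n-J$. If $m_1+m_2$ has level less than $n-J$, then $m_1$ and $m_2$ are of generation $n-J$.
\end{lemma}

\begin{proof}
The components of index $j$ of the four waves of generation $j$ are $\pm a_j,\pm b_j$. They cancel only in the pairs $\{a_j,a_j'\}$ and $\{b_j,b_j'\}$, whose sums are $\pm s_{j-1}$. For any other pair, the top component of the sum determines the members of highest generation, and then the pair. This gives the first and third claims. For the second, note that the coordinates of index $\ge n-J$ of each element of $\cW$ have odd sum.
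\end{proof}

Write $\langle k,l\rangle=k_1l_2+k_2l_1$. For the two waves on either side of \eqref{quartet}, this product of their frequencies equals $4N_j^2$. By the lemma, for constants $C_m$ the coefficient of $e_m$ in $\mathcal C(\sum_\cW C_me_m)$ is therefore
\begin{equation}\label{R}
\begin{aligned}
\cR_m(C)&=2iK\langle k(m),\cP(C)\rangle C_m+\cR^0_m(C),\qquad \cP(C)=\sum_mk(m)|C_m|^2,\\
\cR_m^0(C)&=-2iK\omega(m)|C_m|^2C_m+\sum 8iKN_j^2\,C_{m_1}C_{m_2}\overline{C_{m^*}} .
\end{aligned}
\end{equation}
The last sum is over the quartets $m+m^*=m_1+m_2$ containing $m$, of which there are at most two, and $j$ is the generation of the pumps. Missing amplitudes are always taken to be zero. The contributions of the two sides of each quartet cancel in
\begin{equation}\label{mom}
\sum_mk(m)\re\big(\overline{C_m}\cR_m(C)\big)=\sum_mk(m)\re\big(\overline{C_m}\cR^0_m(C)\big)=0 .
\end{equation}

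Let $\mathcal Z_n\subset\mathcal Z$ be generated by the symbols of index $j_0<j\le n+1$. We call $\nu\in\mathcal Z_n$
\begin{itemize}
\item \emph{near}, if $\nu=m+\sigma$ with $m\in\cW$ and $\sigma$ of level at most $j_1$;
\item \emph{low}, if its level is less than $n-J$;
\item \emph{far}, if it is neither near nor low, and $|\nu|\le L$.
\end{itemize}

\begin{lemma}\label{L:div}
If $\nu$ is far, then $|D(\nu)|\ge\La^{8J}\Gamma$.
\end{lemma}

\begin{proof}
For $|\nu|\lesssim1$, the quantities $k_i(\nu)/N_{j_0}$ and $D(\nu)/N_{j_0}^2$ are Laurent polynomials in $\La_{j_0+1},\dots,\La_{n+1}$. The number of variables and the degrees are bounded independently of $n$, and the nonzero coefficients have modulus between $c$ and $C^n$. Since $B$ is transcendental, two distinct monomials differ by a factor at least $\La^c$. So one term dominates, and each polynomial is $\gtrsim$ any sum of its terms.

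Write $\nu=pa_j+qb_j+\ell$, where $j$ is the level of $\nu$ and $\ell$ has smaller level. With $\tilde\ell=k(\ell)+(p-q)N_{j-1}(1,1)$,
\begin{gather*}
k(\nu)=N_{j-1}\big(p\La_j-q\La_j^{-1},\ q\La_j-p\La_j^{-1}\big)+\tilde\ell,\\
\omega(\nu)=(p-q)N_{j-1}^2(\La_j-\La_j^{-1})+\omega(\ell).
\end{gather*}
In particular, every nonzero $\nu\in\mathcal Z_n$ of level $j$ with $|\nu|\lesssim1$ satisfies
\begin{equation}\label{klow}
|k_1(\nu)|,\ |k_2(\nu)|\gtrsim N_{j-1}/\La_j .
\end{equation}

Now let $\nu$ be far, so $j\ge n-J$. If $pq\ne0$, the part of $D(\nu)$ of degree two in $\La_j$ gives $|D(\nu)|\gtrsim N_j^2$. If $q=0$, let $2\sigma=2\ell+(p-1)s_{j-1}$. The part of degree one is $pN_{j-1}\La_jk_2(\sigma)$. If $2\sigma$ has level greater than $j_1$, then \eqref{klow} gives $|D(\nu)|\gtrsim N_{n-J}N_{j_1}/\La$. Otherwise $p$ is odd and $\sigma\in\mathcal Z_n$. Then $p\ne\pm1$, since $a_j+\sigma$ and $a_j'+\sigma$ are near. The part of degree zero is now $(1-p^2+o(1))N_{j-1}^2$. The case $p=0$ is the same, with $2\sigma=2\ell+(1-q)s_{j-1}$ and $k_1(\sigma)$ in place of $k_2(\sigma)$. In all cases \eqref{P2} and \eqref{P3} give the claim.
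\end{proof}

\subsection{Profiles}
Let $U_n$ be the open $\frac1n$-neighborhood of $E$ and $I_n=[-L/\Gamma,0]$. We also use the time $s=\Gamma t\in[-L,0]$, and a prime denotes $\p_s$. A \emph{profile} is a formal sum $f=\sum_{\nu\in\mathcal Z_n}f_\nu(t,x)e_\nu$ on $I_n\times U_n$. Profiles are multiplied, conjugated and differentiated like the functions they represent, and $\dot f$ means $\sum(\p_tf_\nu)e_\nu$. A profile is an \emph{envelope} if it involves only levels $\le j_1$, and is \emph{plain} if $f=f_0$.

Define
\[
h(i)=\max\Big\{0,\ \min\big\{\tfrac\delta8(i-J-2),\ 6JM,\ 3J(i_*+M-i)\big\}\Big\}.
\]
Let $\rho_n(\nu)$ be the maximum of $\La^{h(n-j)}$ over the indices $j$ occurring in $\nu$, with $\rho_n(0)=1$. The waves in $\cW$ have weight $1$ for both $\rho_n$ and $\rho_{n+1}$. Put
\[
\|f(t)\|=\sum_\nu\rho_n(\nu)e^{r|\nu|}\sum_{l,\alpha}
\frac{r^{l+|\alpha|}\sup_{U_n}|\p_t^l\p_x^\alpha f_\nu(t)|}{(l!\,\alpha!)^2(\La^{1/2}\Gamma)^l\,\Xi^{|\alpha|}},
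\]
\[
\|f\|=\sup_{I_n}\|f(t)\|,\qquad\|f\|_e=\sup_{I_n}e^{-s}\|f(t)\|.
\]
Stage $n$ starts with $r=2^{-n}$. An estimate that involves a derivative holds after $r$ is lowered by $2^{-n}n^{-2}$. This will happen $O(n)$ times, so $r$ stays above $2^{-n-1}$, and we omit it from the notation. We write $\|\cdot\|_+$ for the norm of stage $n+1$.

\begin{lemma}\label{L:norm}
\begin{enumerate}
\item $\|fg(t)\|\le\|f(t)\|\|g(t)\|$. If $\varphi$ is plain and real, then $\|e^{i\varphi}\|\le e^{[\varphi]}$, where $[\varphi]$ is the norm without the term $l=|\alpha|=0$.
\item $\|\dot f(t)\|\lesssim\La^{1/2}\Gamma\|f(t)\|$, and differentiating the coefficients in $x$ costs $\lesssim\Xi$. On profiles of level $\le j$, where $j>j_0$, the full $x$-derivative costs $\lesssim N_j$. Lowering $r$ gains a factor $\exp(-4^n/n^2)$ on the modes $|\nu|>L$.
\item If $\dot y_\nu+id_\nu y_\nu=f_\nu$ with $d_\nu\in\R$, and $y,f$ vanish near $s=-L$, then $\|y(t)\|\le\int^t\|f(t')\|dt'$.
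\item Let $f$ be plain. If $y'=f$ and $y$ vanishes at one end of $I_n$, or if $y'+2y=f$ and $y|_{s=-L}=0$, then $\|y\|\lesssim\|f\|$. For integration from $s=-L$ the same holds with the weight $e^{-2s}$.
\item Each profile of stage $n$ defines one of stage $n+1$ representing the same function, and $\|f\|_+\le\La^{\delta/4}\|f\|$. If $f$ contains only near modes $m+\sigma$ with $\sigma\ne0$, then $\|f\|_+\le\La^{-2J}\|f\|$. If $f$ is plain, then $\|f\|_+\le\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Leibniz' rule and $\rho_n(\nu+\nu')\le\rho_n(\nu)\rho_n(\nu')$. For the exponential, each derivative of $e^{i\varphi}$ is $e^{i\varphi}$ times the corresponding derivative of $\sum(i\varphi)^l/l!$, with all terms containing an undifferentiated $\varphi$ deleted. For (2), use $|k(\nu)|\le C|\nu|N_j$; lowering $r$ absorbs fixed powers of $|\nu|$, $l$ and $|\alpha|$ at a cost $\lesssim1$. In (3), Duhamel's formula commutes with $\p_t$ and $\p_x$. In (4) we integrate the terms with $l=0$ and use the equation for the others.

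For (5), absorb the factor $e_{pa_j+qb_j}$ with $j=j_0+1$ into the coefficient. As a plain function of stage $n+1$ it has norm at most $e^{r(|p|+|q|)}$, because $N_{j_0+2}\gg N_{j_0+1}$. It remains to compare the weights. For $B$ close to $1$ we have $Bh(i+1)\le h(i)+\delta/4$ for all $i$. Since $i_*$ is then large, we also have $Bh(i+1)\le h(i)-2J$ for $i_*-M\le i<i_*+M$. These $i$ are the values of $n-j$ for $j_0<j\le j_1$.
\end{proof}

\section{Amplification of one generation.}\label{S:step}

Let $\iota=e^{iK\pi/4}$. Let $u_n$ be a smooth solution on $(-\infty,0]\times\R^2$ with smooth field $H_n$. We call it \emph{admissible at stage $n$} if on $I_n\times U_n$
\[
u_n=g\cdot W,\qquad W=\sum_{m\in\cW_n}c_me_m,
\]
where the $c_m$ are plain, $A_\mu$ and $\psi_\mu$ are represented by profiles, and the following hold with $r=2^{-n}$.
\begin{enumerate}
\item[(A1)] $\|A_j\|+\ep_*\|\psi_j\|\le\eta$ for $j=1,2$, and $\|A_0\|+\ep_*\|\psi_0\|\le N\eta$.
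\item[(A2)] For $m$ of generation $j$, we have $c_m=\ep_j\iota^je^{\zeta_m}$ with
\[
\|\im\zeta_m\|\le1-\tfrac1n,\qquad \|\re\zeta_m\|\le\sum_{i=j}^n\La_i^{-2/3}.
\]
For a quartet in $\cW_n$ with outputs $m_3,m_4$ of generation $j$, the \emph{mismatch} $\Theta=\im(\zeta_{m_1}+\zeta_{m_2}-\zeta_{m_3}-\zeta_{m_4})$ also obeys the second bound.
\item[(A3)] $\|\cP(c)\|\le\La^{-40}N^\delta$, and $f_m:=\dot c_m-\cR_m(c)$ satisfies $\|f_m\|\le\La^{-40}\Gamma\ep$.
\end{enumerate}
The sums in (A2) are at most $\La^{-1/2}$. By (A3), $f_m^0:=\dot c_m-\cR_m^0(c)$ satisfies $\|f^0_m\|\lesssim\La^{-40}\Gamma\ep$. We call the waves in $\cW_n$ \emph{old} and those of generation $n+1$ \emph{new}. For new waves $c_m=f_m=f^0_m=0$.

Choose $\chi\in C_c^\infty(U_n)$, equal to $1$ on $U_{n+1}$, with $|\p^\alpha\chi|\le(Cn^2)^{|\alpha|}\alpha!^2$. The main result of this section is the following.

\begin{prop}\label{P:step}
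Let $u_n$ be admissible at a sufficiently large stage $n$. There is a profile $w$, supported in $\operatorname{supp}\chi$ and vanishing near $s=-L$, such that
\[
\|w\|\le\ep,\qquad\|\cF(w)\|\le\La^{-n},\qquad\text{where }\ \cF(w):=\mathcal E_g(W+w)-\mathcal E_g(W).
\]
Define $u_{n+1}=g\cdot(W+w)$ on $I_n\times U_n$, with the field $H_{n+1}$ given by \eqref{absorb} for $z=W+w$ and $F=\cF(w)$. Elsewhere let $(u_{n+1},H_{n+1})=(u_n,H_n)$. Then $u_{n+1}$ is admissible at stage $n+1$, with a frame $g\,e(p)$ such that $\|p\|_+\lesssim\ep_*$.
\end{prop}

We solve the resonant equations in Subsection \ref{SS:ode} and invert their linearization in Subsection \ref{SS:lin}. We construct $w$ in Subsection \ref{SS:iter} and verify admissibility in Subsection \ref{SS:next}.

\subsection{The resonant equations}\label{SS:ode}
We look for plain functions $Z^0_m$, $m\in\cW$, with
\begin{equation}\label{ode}
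\dot Z^0=\cR^0(C^0)-\cR^0(c),\qquad C^0=c+Z^0 .
\end{equation}
Consider one of the two quartets with new outputs $m,m^*$, and let $m_1,m_2$ be its pumps. Define
\[
P=\sum_{i=1,2}\big(\zeta_{m_i}+\log(1+Z^0_{m_i}/c_{m_i})\big).
\]
With real unknowns $\varrho,\Theta,\beta$, we set
\begin{equation}\label{ansatz}
Z_m^0=\ep_+\iota^{n+1}\chi e^{\xi+i\beta},\quad Z^0_{m^*}=\ep_+\iota^{n+1}\chi e^{\xi-i\beta},\quad \xi=\varrho+\tfrac i2(\im P-\Theta).
\end{equation}
Thus $\Theta$ is the mismatch of the quartet. Since $\iota^2=iK$ and $\omega(m^*)=-\omega(m)$, the equations for $m$ and $m^*$ hold if
\begin{equation}\label{polar}
\begin{gathered}
\varrho'=e^{\re P}\cos\Theta,\qquad\Theta'=\im P'-2e^{\re P}\sin\Theta,\\
\beta'=-2K\omega(m)\ep_+^2\Gamma^{-1}\chi^2e^{2\varrho}.
\end{gathered}
\end{equation}
We impose $\varrho=\beta=0$ at $s=0$. At $s=-L$ we impose $\Theta=0$, and $Z^0_m=0$ for old $m$.

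\begin{lemma}\label{L:ode}
This problem has a solution, with $Z^0$ supported in $\operatorname{supp}\chi$, such that
\begin{gather*}
\|Z^0_m(t)\|\le\La^{-0.9}\ep e^{2s}\quad(m\text{ old}),\qquad \|Z^0_m\|_e\lesssim\ep_+\quad(m\text{ new}),\\
\|\varrho-s\|\le\La^{-1/3},\qquad[\beta]\le1,\qquad\|\Theta\|\lesssim\La^{-3/2},\\
\|\cP(C^0)-\cP(c)\|_e\le\La^{-40}N^\delta .
\end{gather*}
\end{lemma}

\begin{proof}
The equations for old waves involve the new ones only through $Z^0_mZ^0_{m^*}$, which does not contain $\beta$. In \eqref{polar} we substitute
\begin{equation}\label{Pprime}
P'=\sum_{i=1,2}\frac{f^0_{m_i}+\cR^0_{m_i}(C^0)}{\Gamma\,C^0_{m_i}} .
\end{equation}
This gives a closed system for $e^{-2s}Z_m^0/\ep$ with $m$ old, and for $\varrho-s$ and $\Theta$ of both quartets. Consider it on the ball of radius $\La^{-1/3}$ for $\|\cdot\|$.

The terms of $\Gamma^{-1}\cR^0$ containing only old waves have Lipschitz constant $\lesssim\La^{-1}$, since $|\omega(m)|\ep_j^2+\Gamma_{n-1}\lesssim\Gamma/\La$ for $m$ of generation $j\le n$. The new waves contribute $\lesssim\ep_+^2\ep^{-1}e^{2s}$ to the equations for $(Z_m^0)'$. By (A2), the expressions for $(\varrho-s)'$ and $\Theta'+2\Theta$ are $\lesssim\La^{-1/2}$, with Lipschitz constants $\lesssim\La^{-1/3}$. By Lemma \ref{L:norm}(4) the integrated system is a contraction. Together with \eqref{P1} this gives the bounds for old $Z^0_m$ and for $\varrho$. Where $\chi=0$, uniqueness for the ODE gives $Z^0=0$.

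We now improve the bound on $\Theta$, using the imaginary part of \eqref{Pprime}. As $\omega(m_2)=-\omega(m_1)$, the self-interaction terms add up to
\[
-2K\omega(m_1)\Gamma^{-1}\big(|C^0_{m_1}|^2-|C^0_{m_2}|^2\big),
\]
whose norm is $\lesssim\La^{-1}\La^{-1/2}$. Each quartet term carries the sine of its mismatch. So the old quartets contribute $\lesssim\La^{-1}\La^{-1/2}$, and the new one contributes $\lesssim\La^{-0.98}\|\Theta\|$. Hence $\|\Theta\|\lesssim\La^{-3/2}+\La^{-1/2}\|\Theta\|$, as claimed.

By \eqref{P1}, $\beta$ differs by $o(1)$ in norm from $\mathsf a\chi^2(e^{2s}-1)$, for a constant $|\mathsf a|\lesssim\La^{0.02}$. Since $[\chi]+[e^{2s}]\lesssim\La^{-1/2}$, we get $[\beta]\le1$. Lemma \ref{L:norm}(1) then bounds the new $Z_m^0$. Finally, by \eqref{mom},
\[
\p_t\big(\cP(C^0)-\cP(c)\big)=2\sum_{m\text{ old}}k(m)\re\big(\overline{Z^0_m}f^0_m\big).
\]
The right side has norm $\lesssim\La^{-40.9}\Gamma N^\delta e^{2s}$, and the difference at $s=-L$ is $\lesssim N_+\ep^2e^{-2L}$. Integration gives the last bound.
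\end{proof}

\subsection{The linearized equations}\label{SS:lin}
For an envelope $Z=\sum Z_\sigma e_\sigma$ and $m\in\cW$, let
\[
\cT_mZ=\sum_\sigma\big(\p_tZ_\sigma+i\langle k(m),k(\sigma)\rangle Z_\sigma\big)e_\sigma .
\]
This operator commutes with complex conjugation. Formula \eqref{R} makes sense for envelopes. The norm of a family indexed by $\cW$ is the sum of the norms.

The derivative $D\cR(C^0)$ has size $\Gamma_+\gg\Gamma$. Nevertheless the linearized flow grows essentially at the rate $\Gamma$.

\begin{lemma}\label{L:lin}
Let $F_m$ be envelopes vanishing near $s=-L$. The solution of
\[
\cT_mY_m-D\cR_m(C^0)Y=F_m,\qquad m\in\cW,
\]
which vanishes near $s=-L$ satisfies $\|Y\|_e\lesssim\La^{5/4}\Gamma^{-1}\|F\|_e$.
\end{lemma}

\begin{proof}
By (A2) and \eqref{ansatz}, $C_m^0=R_me^{i\vartheta_m}$ with $R_m,\vartheta_m$ plain and real, and $\|e^{\pm i\vartheta_m}\|\lesssim1$. Write $Y_m=e^{i\vartheta_m}y_m$ and $y_m=p_m+iq_m$, with real envelopes $p_m,q_m$. Let
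\[
V_m(C)=2K\langle k(m),\cP(C)\rangle-2K\omega(m)|C_m|^2 .
\]
The equation becomes
\begin{align*}
\cT_my_m={}&i\big(V_m(C^0)-\dot\vartheta_m\big)y_m+iR_m\,DV_m(C^0)Y+e^{-i\vartheta_m}F_m\\
&+\sum\mathsf c\,\big(R_{m_2}R_{m^*}y_{m_1}+R_{m_1}R_{m^*}y_{m_2}+R_{m_1}R_{m_2}\overline{y_{m^*}}\big).
\end{align*}
Here $\mathsf c=8N_j^2e^{i\Theta}$ if $m$ is an output of the quartet and $\mathsf c=-8N_j^2e^{-i\Theta}$ if it is a pump, where $\Theta$ is the mismatch for $C^0$. We make three observations.

First, $\Gamma_j\|\Theta\|\lesssim\La^{-3/2}\Gamma$ for every quartet. For $j=n$ this is Lemma \ref{L:ode}, and for $j<n$ it follows from (A2) and \eqref{P2}. So the terms containing $\im\mathsf c$ have coefficients $\lesssim\La^{-3/2}\Gamma$. The same bound holds for $V_m(C^0)-\dot\vartheta_m$. Indeed, by \eqref{ode} and \eqref{polar} it is a sum of terms of size $\Gamma_j\sin\Theta$, of $2K\langle k(m),\cP(C^0)\rangle$, and, for old $m$, of $-\im(f^0_m/C_m^0)$.

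Second, $R_mDV_m(C^0)Y$ is real, depends only on $p$, and has norm $\lesssim\Gamma_+\|p\|$.

Third, among the terms containing $\re\mathsf c$, those coupling a new wave to its partner have coefficients of norm at most $\Gamma(1+C\La^{-1/2})$. All others have coefficients $\lesssim\Gamma\ep_+/\ep$.

Taking real and imaginary parts, we obtain
\[
\cT p=\mathsf H_1p+\mathsf Eq+F^{(1)},\qquad\cT q=\mathsf H_2q+\mathsf Np+F^{(2)},
\]
with $\|F^{(i)}\|_e\lesssim\|F\|_e$ and
\[
\|\mathsf H_i\|\le\Gamma(1+\La^{-1/3}),\qquad\|\mathsf E\|\le\La^{-1.4}\Gamma,\qquad\|\mathsf N\|\le\La^{1.1}\Gamma .
\]
By Lemma \ref{L:norm}(3), the function $\Phi(t)=\|p(t)\|+\La^{-5/4}\|q(t)\|$ satisfies
\[
\Phi(t)\le\int^t\Big(\Gamma(1+2\La^{-0.15})\Phi+\|F^{(1)}(t')\|+\|F^{(2)}(t')\|\Big)dt'.
\]
Since $L\La^{-0.15}\le1$, Gronwall's inequality proves the lemma.
\end{proof}

\subsection{Solving the full equation to high order}\label{SS:iter}
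Let $\Pi$ be the projection onto the near, low and far modes. We look for
\[
w=\sum_{m\in\cW}Z_me_m+w^{\rm low}+w^{\rm far},
\]
where the $Z_m$ are envelopes. We use the norms
\begin{align*}
\|w\|_X&=\ep^{-1}\big(\|w^{\rm near}\|_e+\|w^{\rm low}\|_e+\La^{3J}\|w^{\rm far}\|_e\big),\\
\|F\|_{X'}&=(\Gamma\ep)^{-1}\big(\|F^{\rm near}\|_e+\|F^{\rm low}\|_e+\La^{-3J}\|F^{\rm far}\|_e\big).
\end{align*}
Let $D$ act on the mode $\nu$ as multiplication by $D(\nu)$. The principal part of $\Pi\cF$ is
\[
\cF^0(w)=\sum_m\big(\cT_mZ_m-\cR_m(c+Z)+\cR_m(c)\big)e_m+\big(\dot w^{\rm low}+iDw^{\rm low}\big)+iDw^{\rm far}.
\]

\begin{lemma}\label{L:pert}
The map $\cF^1=\Pi\cF-\cF^0$ vanishes at $0$. On the unit ball of $X$ it is Lipschitz into $X'$, with constant at most $\La^{-70}$.
\end{lemma}

\begin{proof}
On this ball $\|W+w\|\lesssim\ep_*$ and $\|\p_j(W+w)\|\lesssim N_+\ep$. We use \eqref{P1}--\eqref{P3} throughout.

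\emph{The linear part.} We use \eqref{Lmode}. The $x$-derivatives of the coefficients cost $\lesssim N_+\Xi\le\La^{-9J}\Gamma$. For near modes, $D(m+\sigma)=\langle k(m),k(\sigma)\rangle+D(\sigma)$, and $D(\sigma)$ costs $\lesssim N^{4\delta}$. The term $\dot w^{\rm far}$ contributes $\lesssim\La^{1/2-6J}$ to the Lipschitz constant.

\emph{The term $\mathcal Q$.} By \eqref{Eg}, each monomial of $\mathcal Q$ that contains $z$ either contains some $A_\mu$ or $\psi_\mu$, or is at least quintic in $z$. Note that $\eta/\ep_*=N_{n-J}\ep_*$. By (A1), for $\|z\|\lesssim\ep_*$ the sum of the norms of these monomials is $\lesssim(N_+\eta+N_+^2\ep_*^4)\ep_*$. So the Lipschitz constant of $\mathcal Q$ for $\|\cdot\|_e$ is $\lesssim N_+\eta+N_+^2\ep_*^4\le\La^{-90}\Gamma$.

\emph{The cubic part.} Its Lipschitz constant for $\|\cdot\|_e$ is $\lesssim N_+^2\ep_*^2\le\La^{J+3}\Gamma$. Because of the weights $\Lambda^{\pm3J}$, this suffices whenever the output or one of the factors is far. Suppose then that none is far.

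If a differentiated factor is low, or is of generation $n-J$ together with a low undifferentiated factor, the constant is
\[
\lesssim\ep_*N_{n-J}N_+\ep\le\La^{-J/3}\Gamma .
\]
This covers all terms with a low factor. Indeed, suppose only the undifferentiated factor is low. By Lemma \ref{L:comb} the output is not near, and it is low only if the other two factors are of generation $n-J$.

If all three factors are near, Lemma \ref{L:comb} shows that the output is not low. It also shows that the near output is $\sum\cR_m(c+Z)e_m$, apart from terms in which a derivative falls on an envelope. Those have constant $\lesssim\ep_*^2N_+N_{j_1}\le N^{-1/2}\Gamma$.
\end{proof}

We identify $Z^0$ with $\sum Z_m^0e_m$. By \eqref{ode}, $\cF^0(Z^0)$ consists only of the terms of \eqref{R} containing $\cP$. Hence (A3) and Lemma \ref{L:ode} give
\[
\|Z^0\|_X\le\La^{-1/3},\qquad\|\cF^0(Z^0)\|_{X'}\le\La^{-38.5}.
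\]
Let $\kappa$ be a fixed Gevrey-2 function of $s/L$, equal to $0$ near $s=-L$ and to $1$ for $s\ge-L/2$. Put
\[
w^0=\kappa Z^0,\qquad F_*=\cF^0(w^0)-\kappa\cF^0(Z^0).
\]
The term $F_*$ creates the seed. It is supported in $s\le-L/2$, so $\|F_*\|\le N^3e^{-L/2}$.

By Lemmas \ref{L:lin}, \ref{L:norm}(3) and \ref{L:div}, the derivative of $\cF^0$ at $Z^0$ has a right inverse $\mathcal G:X'\to X$ on profiles vanishing near $s=-L$, and $\|\mathcal G\|\le\La^2$. It acts pointwise in $x$. Define
\[
w^{l+1}=w^l-\mathcal GE^l,\qquad E^l=\Pi\cF(w^l)-F_* .
\]
Then $E^0=\kappa\cF^0(Z^0)+\cF^1(w^0)$, so $\|E^0\|_{X'}\le\La^{-38}$. On the unit ball of $X$, the second derivative of $\cR$ is $\lesssim N_+^2\ep$, hence at most $\La^3\Gamma/\ep$. Also $\|w^0-Z^0\|\le e^{-L/2}$. So as long as the iterates stay within $\La^{-35}$ of $w^0$ in $X$, Lemma \ref{L:pert} gives
\[
\|E^{l+1}\|_{X'}\le(C\La^{-32}+\La^{-70})\La^2\|E^l\|_{X'}\le\La^{-20}\|E^l\|_{X'} .
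\]
By induction they do stay there. We stop after $n$ steps and take $w=w^n$. Thus
\begin{equation}\label{close}
\|w-w^0\|_X\le\La^{-35},\qquad\|\Pi\cF(w)-F_*\|_{X'}\le\La^{-20n}.
\end{equation}
The remaining part $(1-\Pi)\cF(w)$ has only modes $|\nu|>L$. By Lemma \ref{L:norm}(2) its norm is at most $N^3\exp(-4^n/n^2)$. Since $N\le\La^C$ and $\log\La=B^n\le2^n$, we conclude that $\|\cF(w)\|\le\La^{-n}$. Each step preserves the required supports. As $\mathcal E_g(W)$ represents the zero function, $u_{n+1}$ is a smooth solution with field $H_{n+1}$.

\subsection{Admissibility at the next stage}\label{SS:next}
Let $\tilde c_m$ be the coefficient of $e_m$ in $W+w$, for $m\in\cW$, and let $W_+=\sum_{\cW_{n+1}}\tilde c_me_m$. We verify (A1)--(A3) for $W_+$.

\medskip
\noindent{\bf Condition (A1).} Let $p^0=W+w-W_+$. The equation $e(p)\cdot W_+=W+w$ reads
\[
p=p^0-K\bar p\,W_+(W+w).
\]
It has a solution with $\|p-p^0\|_+\lesssim\La\ep_*^3$. The profile $p^0$ has two parts. The first consists of the waves of generation $n-J$ and of $w^{\rm low}$. It has level at most $n-J$, and its norm $\|\cdot\|_+$ is $\lesssim\ep_*$. The second consists of $w^{\rm far}$ and of the near modes with $\sigma\neq0$. By \eqref{close} and Lemma \ref{L:norm}(5), its norm $\|\cdot\|_+$ is at most $\La^{-2J}\ep$. This is the purpose of the weights $\rho_n$. It follows that
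\[
\|p\|_+\lesssim\ep_*,\qquad\|\p_jp\|_+\lesssim N_{n-J}\ep_*=\eta/\ep_*,\qquad\|\p_tp\|_+\lesssim N_+\eta/\ep_* .
\]
The change of field alters $\psi_0$ by $O(\La^{-n})$. By \eqref{change}, (A1) and Lemma \ref{L:norm}(5),
\[
\|A_j^+\|_++\ep_*\|\psi_j^+\|_+\lesssim\La^{\delta/4}\eta,\qquad\|A_0^+\|_++\ep_*\|\psi^+_0\|_+\lesssim\La^{\delta/4}N_+\eta .
\]
At the next stage $\ep_*$ is smaller and $\eta$ is larger by a factor at least $\La^{\delta/2}$. So (A1) holds.

\medskip
\noindent{\bf Condition (A2).} For old waves, $\zeta_m$ is replaced by $\zeta_m+\log(\tilde c_m/c_m)$. The change is $\lesssim\La^{-0.9}$, which (A2) allows. On $I_{n+1}\times U_{n+1}$ we have $\kappa=\chi=1$. So by \eqref{close} the new waves have $\zeta=\xi\pm i\beta+O(\La^{-30})$, and the new mismatches are $\Theta+O(\La^{-30})$. On $I_{n+1}$ we have $|s|\lesssim\La^{-1}$, and $\varrho,\beta$ vanish at $s=0$. Therefore \eqref{polar} and \eqref{P1} give $\|\varrho\|_++\|\beta\|_+\lesssim\La^{-0.98}$. Finally $\|\im\xi\|\le1-\frac1n+\La^{-0.8}$ by \eqref{ansatz}. This proves (A2).

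\medskip
\noindent{\bf Condition (A3).} Take the coefficient of $e_m$ in the identity $\cF^0(w)=\Pi\cF(w)-\cF^1(w)$. The plain part of $\cR_m(c+Z)-\cR_m(\tilde c)$ is at least quadratic in the modes $\sigma\ne0$ of $Z$. By \eqref{close} its norm is at most $\La^{-60}\Gamma\ep$. Hence, on $I_n\times U_n$,
\[
\p_t\tilde c_m-\cR_m(\tilde c)=f_m+\tilde f_m,\qquad\|\tilde f_m\|\le\La^{-50}\Gamma\ep .
\]
By \eqref{mom},
\[
\p_t\big(\cP(\tilde c)-\cP(c)\big)=2\sum_mk(m)\re\Big(\overline{(\tilde c_m-c_m)}f_m+\overline{\tilde c_m}\tilde f_m\Big).
\]
Since $f_m=0$ for new waves, the right side is $\lesssim\La^{-40.9}\Gamma N^\delta$. As $\tilde c=c$ near $s=-L$, we get $\|\cP(\tilde c)\|\le2\La^{-40}N^\delta$.

Deleting generation $n-J$ changes $\cP$ by $\lesssim\eta$. It changes the remaining $\cR_m$ by $\lesssim N_+\eta\ep+\Gamma_{n-J}\ep_*\le\La^{-90}\Gamma\ep$. So the two quantities in (A3) are now at most $3\La^{-40}N^\delta$ and $3\La^{-40}\Gamma\ep$. From stage $n$ to stage $n+1$, both $N^\delta$ and $\Gamma\ep$ grow by a factor at least $\La^{\delta/2}$. Since $40(B-1)<\delta/4$, condition (A3) holds. This completes the proof of Proposition \ref{P:step}.\qed

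\section{Proof of the Main Theorem.}\label{S:end}

\noindent{\bf The first stage.} Take $n=n_0$ large. Let $c(t)$ solve $\dot c=\cR^0(c)$ for $m\in\cW_n$, with $c_m(0)=\ep_j\iota^j$ in generation $j$. In the variables $\zeta_m$ and the time $s$, the right side and its Lipschitz constant are $\lesssim\La^{-1}$. So the solution exists on $I_n$, with $\|\zeta_m\|\lesssim\La^{-1}$, and (A2) holds. The waves of each generation sum to zero, so $\cP(c(0))=0$. By \eqref{mom}, $\cP(c)\equiv0$, and (A3) holds with $f_m=0$.

Let $g=1$. Let $u_{n_0}$ be $W$ multiplied by a fixed cutoff in $x$ equal to $1$ on $U_1$, and by a cutoff in $t$ equal to $1$ on $I_n$ and supported close to it. Define $H_{n_0}$ by \eqref{absorb}, starting from the zero field. On $I_n\times U_n$ the only nonzero coefficient of the frame is $\psi_0$, and $\|\psi_0\|\lesssim N^2\ep_*^3$. So (A1) holds. Proposition \ref{P:step} now gives $(u_n,H_n)$ for all $n\ge n_0$.

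\medskip
\noindent{\bf The limit.} The pair $(u_{n+1},H_{n+1})$ differs from $(u_n,H_n)$ only on $I_n\times U_n$, and these sets shrink to $\{0\}\times E$. So the sequence is locally eventually constant away from $\{0\}\times E$. Its limit $(u,H)$ is a smooth solution there.

The derivatives of order $l$ of the function represented by a profile $f$ of stage $n$ are at most $C_l^nN_+^{2l}\|f\|$. The frame at stage $n$ is a product of factors $e(p)$, one for each earlier stage, and the norms of the $p$ are summable. So it is bounded, and its derivatives of order $l$ are at most $C_l^nN_+^{2l}$. By \eqref{absorb},
\[
\|H_{n+1}-H_n\|_{C^l}\le C_l^nN_+^{2l}\La^{-n}.
\]
Since $N_+\le\La^C$, this is summable for every $l$. Thus $H$ is smooth on $(-\infty,0]\times\R^2$, with compact support. We extend it to an element of $C_c^\infty(\R^{1+2})$.

\medskip
\noindent{\bf Upper bounds.} By Proposition \ref{P:step} and Lemma \ref{L:norm},
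\begin{equation}\label{upper}
|u_{n+1}-u_n|\le C\ep,\qquad|\nabla u_{n+1}|\lesssim N_+\ep .
\end{equation}
Hence $\|u_{n+1}(t)-u_n(t)\|_{C^\gamma}\lesssim\ep N_+^\gamma$. This is summable if $2B\gamma<1-\delta$. Also $\|u_{n_0}(t)-O\|_{C^\gamma}\le C\sum_{j\ge n_0-J}\ep_jN_j^\gamma$. Taking $n_0$ large proves (2).

\medskip
\noindent{\bf Blow-up.} Let $t\in I_n\setminus I_{n+1}$, so that $u(t)=u_{n+1}(t)$. By (A1) and \eqref{close}, on $U_n$ the quantity $|\p_1u|$ is comparable to the modulus of
\[
\nabla_1(W+w)=\sum_{m\in\cW}ik_1(m)(c_m+\kappa Z^0_m)e_m+O(\La^{-30}N\ep).
\]
Fix $x^0\in E$ and a smooth $\varphi\ge0$ of integral one supported in the unit disc. Integrate against $n^2\varphi(n(x-x^0))\overline{e_{a_n}}$. By (A2), the term $m=a_n$ contributes at least $cN\ep$ in modulus. For every other $m$ we have $|k(m)-k(a_n)|\ge N$, so an integration by parts gains a factor $\lesssim\Xi/N$. Therefore
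\begin{equation}\label{lower}
n^2\int_{|x-x^0|<1/n}|\nabla u(t)|\,dx\ge cN\ep .
\end{equation}
By the Cauchy--Schwarz inequality, the energy in this disc is at least $cn^{-2}N^{1+\delta}$. This proves (1).

Finally, $\Gamma_+^{-1}\le|t|\le L/\Gamma$ and $8N^2\ep^2=\Gamma$. By \eqref{upper} and \eqref{lower}, the quantity $|t|^{1/2}\|\nabla u(t)\|_{L^\infty}$ lies between $\La^{-2}$ and $\La^2$. For $B$ close to $1$ we have $\La^3\le N^\varepsilon\le|t|^{-\varepsilon}$. This proves (3).\qed

\begin{thebibliography}{99}

\bibitem{BIK} I. Bejenaru, A. Ionescu and C. Kenig, \emph{On the stability of certain spin models in $2+1$ dimensions}, J. Geom. Anal. 21 (2011).

\bibitem{CDS} R. Carles, E. Dumas and C. Sparber, \emph{Geometric optics and instability for NLS and Davey--Stewartson models}, arXiv:1006.4701.

\bibitem{CSU} N.-H. Chang, J. Shatah and K. Uhlenbeck, \emph{Schr\"odinger maps}, Comm. Pure Appl. Math. 53 (2000).

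\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010).

\bibitem{CMZ} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Finite time singularities of smooth solutions for the 2D incompressible porous media (IPM) equation with a smooth source}, preprint (2024).

\bibitem{HS} N. Hayashi and J.-C. Saut, \emph{Global existence of small solutions to the Davey--Stewartson and the Ishimori systems}, Differential Integral Equations 8 (1995).

\bibitem{Ish} Y. Ishimori, \emph{Multi-vortex solutions of a two-dimensional nonlinear wave equation}, Progr. Theoret. Phys. 72 (1984).

\bibitem{KN} C. Kenig and A. Nahmod, \emph{The Cauchy problem for the hyperbolic-elliptic Ishimori system and Schr\"odinger maps}, Nonlinearity 18 (2005).

\bibitem{KNZ} P. Kevrekidis, A. Nahmod and C. Zeng, \emph{Radial standing and self-similar waves for the hyperbolic cubic NLS in 2D}, Nonlinearity 24 (2011).

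\bibitem{LNZ} N. Lu, A. Nahmod and C. Zeng, \emph{Equivariant and self-similar standing waves for a Hamiltonian hyperbolic-hyperbolic spin-field system}, arXiv:1309.5066.

\bibitem{Martina} L. Martina, G. Profilo, G. Soliani and L. Solombrino, \emph{Nonlinear excitations in a Hamiltonian spin-field model in $2+1$ dimensions}, Phys. Rev. B 49 (1994).

\bibitem{MRR} F. Merle, P. Rapha\"el and I. Rodnianski, \emph{Blowup dynamics for smooth data equivariant solutions to the critical Schr\"odinger map problem}, Invent. Math. 193 (2013).

\bibitem{Oz} T. Ozawa, \emph{Exact blow-up solutions to the Cauchy problem for the Davey--Stewartson systems}, Proc. Roy. Soc. London Ser. A 436 (1992).

\bibitem{Per} G. Perelman, \emph{Blow up dynamics for equivariant critical Schr\"odinger maps}, Comm. Math. Phys. 330 (2014).

\bibitem{SW} J.-C. Saut and Y. Wang, \emph{On the hyperbolic nonlinear Schr\"odinger equations}, Adv. Contin. Discrete Models (2024), Article 15.

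\bibitem{Soy} A. Soyeur, \emph{The Cauchy problem for the Ishimori equations}, J. Funct. Anal. 105 (1992).

\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016).

\bibitem{ZZ} Z. Zhang and Y. Zhou, \emph{Global well-posedness of non-integrable hyperbolic-elliptic Ishimori system in the critical Sobolev space}, arXiv:2601.03576.

\end{thebibliography}

\end{document}
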